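\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Fut}{\mathrm{Fut}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the product theorem for K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a divisorial valuation computing the delta invariant of a product is the product of its restrictions to the factors. This gives a short proof of Zhuang's product theorem for K-stability, including the K-polystable case.
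\end{abstract}

\maketitle

\section{Introduction}

K-stability, which goes back to Tian \cite{Tia97} and Donaldson \cite{Don02}, is the algebraic condition governing the existence of K\"ahler-Einstein metrics on Fano varieties. A product of such metrics is again K\"ahler-Einstein, and Zhuang \cite{Zhu20} established the algebraic counterpart of this fact. In this note we give a simpler proof of his theorem.

\begin{thm} \label{main:product}
The product $(X_1\times X_2,\Delta_1\boxtimes\Delta_2)$ of two log Fano pairs is K-semistable $($resp. K-polystable, K-stable, uniformly K-stable$)$ if and only if each factor $(X_i,\Delta_i)$ has the same property.
\end{thm}

The proof in \cite{Zhu20} has two parts. The first is a product formula for the $\delta$-invariant, conjectured in \cite{PW18,CP21}. The second treats K-polystability by means of maximal tori. It relies on the equivariant criterion of \cite{LWX21} and on the construction of test configurations from minimizing divisors in \cite{BX19}, both of which use the minimal model program, and on the twisting of valuations from \cite{Li22}. Fujita \cite[Section 11]{Fuj24} later extended the first part to graded linear series. There is also a route through metrics. Zhou \cite{Zho23} obtained the K-semistable case in this way, and the K-polystable case can now be deduced from the Yau-Tian-Donaldson theorem for log Fano pairs, whose proof was completed in \cite{LXZ22}. These deductions are brief, but they rest on theorems much harder than Theorem \ref{main:product}.

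We derive all four cases from one statement, namely the product formula together with a description of its equality case.

\begin{thm}[see Theorem \ref{thm:delta}] \label{main:delta}
For $i=1,2$, let $L_i$ be a big line bundle on a projective klt pair $(X_i,\Delta_i)$, and consider $L=L_1\boxtimes L_2$ on the product pair.
\begin{enumerate}
\item We have $\delta(L)=\min\{\delta(L_1),\delta(L_2)\}$.
\item A divisorial valuation $v$ computing $\delta(L)$ is the product $v_1\boxtimes v_2$ of its restrictions to the factors. At least one $v_i$ is nontrivial, and every nontrivial $v_i$ computes $\delta(L_i)$.
\end{enumerate}
\end{thm}

Part (2) strengthens \cite[Theorem 1.2(2)]{Zhu20}, which produces some minimizing divisor over one of the factors. The stronger form is what shortens the proof. A special test configuration is determined by its valuation, so it splits as soon as the valuation does. We thus recover \cite[Theorem 1.3]{Zhu20} directly, and the K-polystable case follows from it.

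\begin{thm}[=Theorem \ref{thm:tc}] \label{main:tc}
Consider a special test configuration, with K-semistable central fiber, of a product of two K-semistable log Fano pairs. It is the fiber product over $\bA^1$ of special test configurations of the two factors, and these have K-semistable central fibers.
\end{thm}

In \cite{Zhu20} the implication runs the other way, and requires in addition the uniqueness of K-polystable degenerations and a study of deformations of products. Our argument uses no minimal model program, maximal tori, deformation theory or analysis. Beyond the basic properties of $\delta$ and the standard translation of K-stability into valuations, its only substantial input is inversion of adjunction.

Here is the idea, along with the plan of the note. Section \ref{sec:prelim} recalls the background and puts inversion of adjunction in the form of a determinant inequality. In Section \ref{sec:formula} we take a basis $(s_{jk})$ of $H^0(mL_1)\otimes H^0(mL_2)$ in echelon form, and record in a rectangular array the amount by which $v(s_{jk})$ exceeds the value of its leading term. Applied over one factor, the determinant inequality bounds the mean of the row maxima. Applied over the other, it bounds the maximum of the row means. Either bound gives the product formula. When $v$ computes $\delta(L)$ both are asymptotically sharp, so the array is nearly constant. The constant has to be zero, and this says that $v$ splits. Section \ref{sec:polystable} passes from valuations to test configurations with the Segre embedding.

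The strategy of restricting $v$ to one factor, filtering the sections by a flag on that factor and applying inversion of adjunction is Zhuang's (see also \cite{AZ22}), and the bound on the row means is in essence his estimate. What we add is the other bound for the \emph{same} basis, and the comparison of the two.

\section{Preliminary} \label{sec:prelim}

\subsection{Notation and conventions}

The ground field is $\bC$, and singularities of pairs are as in \cite{KM98}. A log Fano pair is a projective klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. On a product or fiber product, $D_1\boxtimes D_2$ is the sum of the pullbacks of $D_1$ and $D_2$. The factors of a product are assumed to have positive dimension.

We use inversion of adjunction in the following form \cite[Theorem 5.50]{KM98}. Let $(Y,B)$ be a pair with $B\ge 0$, and let $H\not\subseteq\Supp(B)$ be a normal prime Cartier divisor. If $(H,B|_H)$ is klt, then $(Y,H+B)$ is plt near $H$.

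\subsection{Valuations} \label{sec:val}

Let $(X,\Delta)$ be a projective klt pair. A valuation $v$ of $K(X)$ is divisorial if $v=b\cdot\ord_E$ for a prime divisor $E$ over $X$ and $b\in\bQ_{>0}$. Its log discrepancy is $A(v)=A_{X,\Delta}(v)=b\cdot A_{X,\Delta}(E)>0$. For the trivial valuation we put $A(v)=0$. We evaluate $v$ on rational sections of a line bundle by trivializing at the center of $v$. A basis $(s_k)$ of a space of sections is \emph{compatible} with $v$ if
\[
v\Big(\sum c_ks_k\Big)=\min\{v(s_k)\mid c_k\neq 0\}\qquad\text{for all } c_k\in\bC.
\]

A \emph{chart} $(U,G)$ for a divisorial valuation $v$ is a birational morphism $U\to X$ from a smooth, not necessarily proper, variety, together with a smooth prime divisor $G\subseteq U$, such that $v=b\cdot\ord_G$ and the pullback of $K_X+\Delta$ differs from $K_U$ only along $G$. For trivial $v$ we make the same definition with $G=0$. A suitable open subset of a log resolution is a chart. In both cases the valuation ring $\cO_v$ is the local ring of $U$ at the center of $v$, and we are free to shrink $U$ around this point.

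Now let $(X,\Delta)=(X_1\times X_2,\Delta_1\boxtimes\Delta_2)$ be a product of projective klt pairs. Let $v$ be a divisorial valuation on $X$ and let $v_i$ be its restriction to $K_i=K(X_i)$. The residue field of $v$ has transcendence degree at most $\dim X-\dim X_i$ over that of $v_i$, so the latter has transcendence degree at least $\dim X_i-1$ over $\bC$. By Zariski's criterion \cite[Lemma 2.45]{KM98}, $v_i$ is trivial or divisorial. Choose charts $(U_i,G_i)$ for the $v_i$. Then $v$ has a center on $U_1\times U_2$. The difference between $K_{U_i}+G_i$ and the pullback of $K_{X_i}+\Delta_i$ is a multiple of $G_i$ on which $v_i$ takes the value $A(v_i)$. Hence
\begin{align}
A_{X_1\times U_2,\,\Delta_1\boxtimes G_2}(v)&=A(v)-A(v_2), \label{eq:A one}\\
A_{U_1\times U_2,\,G_1\boxtimes G_2}(v)&=A(v)-A(v_1)-A(v_2). \label{eq:A two}
\end{align}
We write $v=v_1\boxtimes v_2$ if $v$ is monomial with respect to $G_1\boxtimes G_2$; its weights are then $v_1(G_1)$ and $v_2(G_2)$.

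\begin{lem} \label{lem:split}
We have $A(v)\ge A(v_1)+A(v_2)$. If equality holds, then $v=v_1\boxtimes v_2$, and for any bases $(e_j)$, $(f_k)$ of spaces of sections on $X_1$, $X_2$ compatible with $v_1$, $v_2$, the basis $(e_jf_k)$ of their tensor product is compatible with $v$.
\end{lem}

\begin{proof}
The pair in \eqref{eq:A two} is snc with reduced boundary. It is therefore lc, and its valuations of log discrepancy zero are monomial \cite[Section 5]{JM12}. This gives the first two assertions.

Let $Z_i\subseteq U_i$ be the closure of the center of $v_i$ and let $z_i$ be a local equation of $G_i$ (omitted if $G_i=0$). At their centers, $v_i$ has associated graded ring $K(Z_i)[z_i]$, and $v_1\boxtimes v_2$ has associated graded ring $K(Z_1\times Z_2)[z_1,z_2]$, which contains $K(Z_1)[z_1]\otimes_\bC K(Z_2)[z_2]$. A basis is compatible exactly when its initial forms are linearly independent over $\bC$, so the last assertion follows.
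\end{proof}

\subsection{$\delta$-invariant}

Let $L$ be a big line bundle on a projective klt pair $(X,\Delta)$, and let $R_m=H^0(X,mL)$. Following \cite{FO18}, a basis $s_1,\dots,s_N$ of $R_m$ defines the \emph{$m$-basis type} divisor $D=\frac{1}{mN}\sum_k\{s_k=0\}$. Let $\delta_m(L)$ be the largest $c$ such that $(X,\Delta+cD)$ is lc for every such $D$. For $v$ trivial or divisorial, let $S_m(v)$ be the maximum of $v(D)$ over all such $D$. Every basis compatible with $v$ attains this maximum.

\begin{thm}[{\cite{BJ20}; see also \cite{Xu25}}] \label{thm:BJ}
The limits $S(v)=\lim S_m(v)$ and $\delta(L)=\lim\delta_m(L)$ exist, $0<\delta(L)<\infty$, and $\delta(L)=\inf_v A(v)/S(v)$, where $v$ ranges over the divisorial valuations.
\end{thm}

A valuation attaining this infimum is said to \emph{compute} $\delta(L)$. The invariants $S$ and $\delta$ are homogeneous in $L$, of degrees $1$ and $-1$, so they extend to $\bQ$-line bundles. On a log Fano pair they are taken with respect to $-(K_X+\Delta)$, and we write $\delta(X,\Delta)$.

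The next fact is well known (cf. \cite{BKMS15}). We include its proof.

\begin{lem} \label{lem:low}
Let $v$ be divisorial, let $\sigma=\inf\{v(s)/m\mid m\ge1,\ 0\ne s\in R_m\}$ and let $\epsilon>0$. There is $\theta>0$ such that, for infinitely many $m$, every basis of $R_m$ has at least $\theta\dim R_m$ members $s$ with $v(s)<m(\sigma+\epsilon)$.
\end{lem}

\begin{proof}
Since $v$ is divisorial, there is a constant $C$ with $v\le C\ell$ on $R_\ell\setminus\{0\}$ for all $\ell$. Pick $f\in R_d$ with $v(f)<d(\sigma+\epsilon)$. Replacing $f$ by a power, we may assume $v(f)+C<(d+1)(\sigma+\epsilon)$. For $m=(d+1)\ell$, the subspace $\{s\in R_m\mid v(s)\ge m(\sigma+\epsilon)\}$ then meets $f^\ell R_\ell$ only in $0$. So its codimension is at least $\dim R_\ell$, and $\dim R_\ell/\dim R_m\to(d+1)^{-\dim X}$ because $L$ is big.
\end{proof}

\subsection{K-stability}

A \emph{special test configuration} $(\cX,\cD)$ of a log Fano pair $(X,\Delta)$ is a flat projective $\bG_m$-equivariant morphism $\cX\to\bA^1$ from a normal variety, equivariantly identified with $X\times\bG_m$ over $\bG_m$, such that $(\cX,\cX_0+\cD)$ is plt and $-(K_\cX+\cD)$ is relatively ample. Here $\cD$ is the closure of $\Delta\times\bG_m$. The central fiber $(\cX_0,\cD_0)$ is again a log Fano pair. We call $(\cX,\cD)$ \emph{trivial} if the identification extends to an isomorphism $\cX\cong X\times\bA^1$, and \emph{of product type} if there is some isomorphism $(\cX,\cD)\cong(X,\Delta)\times\bA^1$ over $\bA^1$.

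We use the same definitions as \cite{Zhu20}. They agree with the original ones by \cite{LX14,Li17,Fuj19,FO18,BJ20,BX19,LWX21}.

\begin{defn}
A log Fano pair $(X,\Delta)$ is K-semistable if $\delta(X,\Delta)\ge1$, uniformly K-stable if $\delta(X,\Delta)>1$, and K-stable if $A(v)>S(v)$ for all divisorial $v$. It is K-polystable if it is K-semistable and all its special test configurations with K-semistable central fiber are of product type.
\end{defn}

\begin{lem} \label{lem:tc}
Let $(\cX,\cD)$ be a nontrivial special test configuration of $(X,\Delta)$, and let $v$ be the restriction of $\ord_{\cX_0}$ to $K(X)\subseteq K(X)(t)=K(\cX)$.
\begin{enumerate}
\item The valuation $v$ is divisorial. If $(\cX_0,\cD_0)$ is K-semistable, then $A(v)=S(v)$.
\item Let $r$ be sufficiently divisible and let $s_1,\dots,s_N$ be a basis of $H^0(X,-r(K_X+\Delta))$ compatible with $v$. Then $\cX$ is the closure of the image of
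\[
X\times\bG_m\to\bP^{N-1}\times\bA^1,\qquad (x,t)\mapsto\big([t^{-v(s_k)}s_k(x)]_k,\,t\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Fujita and Li \cite{Fuj19,Li17}, $v$ is divisorial and the generalized Futaki invariant is $\Fut(\cX,\cD)=A(v)-S(v)$; see \cite[Proposition 2.5]{BLZ22} for this formulation. This number is also the Futaki invariant of the $\bG_m$-action on $(\cX_0,\cD_0)$. It changes sign when the action is inverted, so it vanishes if $(\cX_0,\cD_0)$ is K-semistable.

(2) Choose $r$ so that $\cL=-r(K_{\cX/\bA^1}+\cD)$ is very ample over $\bA^1$. The space $H^0(\cX,\cL)$ is spanned by its $\bG_m$-eigenvectors. These are the sections $t^ds$, with $s\in H^0(X,-r(K_X+\Delta))$, that have nonnegative order along $\cX_0$. Since $\ord_{\cX_0}(t)=1$ and $\ord_{\cX_0}(s/s')=v(s)-v(s')$, this order is $d+v(s)-d_0$ for a constant $d_0$. So the sections $t^{d_0-v(s_k)}s_k$ form a $\bC[t]$-basis of $H^0(\cX,\cL)$, and they define the stated embedding.
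\end{proof}

\subsection{A determinant inequality}

Return to the product setting of Section \ref{sec:val}. Let $L_i$ be a big line bundle on $X_i$, let $m\gg0$, and put $V_i=H^0(X_i,mL_i)$. The elements of $V_1\otimes_\bC K_2$ are rational sections of the pullback of $mL_1$ to $X$, so $v$ can be evaluated on them. The following lemma can be read as a Hadamard inequality for this non-Archimedean norm (cf. \cite[Section 2]{BE21}), with the constant supplied by inversion of adjunction.

\begin{lem} \label{lem:det}
Let $g_1,\dots,g_p$ be a $K_2$-basis of $V_1\otimes K_2$, and let $\det(g)\in K_2^\times$ be its determinant with respect to a basis of $V_1$. Then
\[
\sum_{j=1}^p v(g_j)-v_2(\det(g))\le mp\cdot\frac{A(v)-A(v_2)}{\delta_m(L_1)}.
\]
The same holds with the two factors exchanged.
\end{lem}

\begin{proof}
Scaling a $g_j$ by an element of $K_2^\times$ does not change the left side, so we may assume that all $g_j$ lie in $V_1\otimes\cO_{v_2}$. Suppose that $\det(g)$ is not a unit of $\cO_{v_2}$. Then $\cO_{v_2}$ is a discrete valuation ring, with uniformizer $z$ say, and there is a relation $\sum_{j\in J}u_jg_j=zg'$ with $J\ne\emptyset$, units $u_j$, and $g'\in V_1\otimes\cO_{v_2}$. Choose $j\in J$ with $v(g_j)$ minimal and replace $g_j$ by $g'$. This lowers $v_2(\det(g))$ by exactly $v(z)$, and $\sum v(g_j)$ by at most $v(z)$, so the left side does not decrease. Repeating this, we may assume that $\det(g)$ is a unit.

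Shrink $U_2$ so that the coefficients of the $g_j$ are regular and $\det(g)$ is invertible on it. The divisor $D=\frac1{mp}\sum_j\{g_j=0\}$ on $X_1\times U_2$ then restricts to an $m$-basis type divisor $D_u$ on $X_1\times\{u\}$ for every closed point $u\in U_2$. For rational $0<c<\delta_m(L_1)$, all the pairs $(X_1,\Delta_1+cD_u)$ are klt. Apply inversion of adjunction successively along a local flag of smooth subvarieties of $U_2$ through $u$, chosen to include $G_2$ if $u\in G_2$. We find that $(X_1\times U_2,\Delta_1\boxtimes G_2+cD)$ is lc. By \eqref{eq:A one}, this gives $c\cdot v(D)\le A(v)-A(v_2)$. Now let $c\to\delta_m(L_1)$.
\end{proof}

\section{Product formula and its equality case} \label{sec:formula}

\begin{thm} \label{thm:delta}
For $i=1,2$, let $L_i$ be a big line bundle on a projective klt pair $(X_i,\Delta_i)$. Let $(X,\Delta)$ be the product pair, and put $L=L_1\boxtimes L_2$ and $\delta=\min\{\delta(L_1),\delta(L_2)\}$.
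\begin{enumerate}
\item We have $\delta(L)=\delta$.
\item If a divisorial valuation $v$ computes $\delta(L)$, then its restrictions satisfy
\[
A(v_i)=\delta\cdot S(v_i)\quad(i=1,2)\qquad\text{and}\qquad A(v)=A(v_1)+A(v_2).
\]
In particular $v=v_1\boxtimes v_2$, some $v_i$ is nontrivial, and every nontrivial $v_i$ computes $\delta(L_i)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $v$ be any divisorial valuation on $X$ and let $m\gg0$. With $V_i$ as above, we have $R_m=V_1\otimes V_2$.

\medskip
\emph{Step 1: an echelon basis.} Choose a full flag of smooth subvarieties near a point of $U_i$, starting with $G_i$ if $G_i\ne0$. Let $\nu_i\colon K_i^\times\to\bZ^{\dim X_i}$ be the associated lexicographic valuation \cite[Section 1.1]{LM09}. By the choice of flag,
\begin{equation} \label{eq:unit}
\nu_i(h)=0\quad\Longrightarrow\quad v_i(h)=0.
\end{equation}
As $\nu_i$ has residue field $\bC$, there are bases $e_1,\dots,e_p$ of $V_1$ and $f_1,\dots,f_q$ of $V_2$ along which $\nu_1$ and $\nu_2$ strictly increase. By \eqref{eq:unit}, adding to $e_j$ a linear combination of later basis vectors does not change $v_1(e_j)$, and likewise for $f_k$. So these bases are compatible with $v_1$ and $v_2$.

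Order the products $e_jf_k$ lexicographically, comparing $j$ first. The valuation $v$ takes finitely many values on $R_m\setminus\{0\}$, so among the sections of the form
\[
e_jf_k+(\text{a linear combination of later products})
\]
we can choose one, $s_{jk}$, on which $v$ is maximal. The $s_{jk}$ form a basis of $R_m$ compatible with $v$. Indeed, if $s$ has first term $c\,e_jf_k$, then $v(s_{jk})\ge v(s)$, so $s-cs_{jk}$ has value at least $v(s)$ and involves only later products. By induction, $s$ is a combination of basis vectors of value at least $v(s)$.

Consider the $p\times q$ array
\[
x_{jk}=\frac1m\big(v(s_{jk})-v(e_jf_k)\big).
\]
Let $M_j=\max_kx_{jk}$ and $\mu_j=\frac1q\sum_kx_{jk}$ be the maximum and the mean of its $j$-th row. Since all three bases are compatible, the mean of the whole array is
\[
\bar x_m=S_m(v)-S_m(v_1)-S_m(v_2).
\]

\medskip
\emph{Step 2: two estimates.} We claim that
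\begin{align}
\frac1p\sum_jM_j&\le a_m:=\frac{A(v)-A(v_2)}{\delta_m(L_1)}-S_m(v_1), \label{eq:max}\\
\max_j\mu_j&\le b_m:=\frac{A(v)-A(v_1)}{\delta_m(L_2)}-S_m(v_2). \label{eq:mean}
\end{align}

For \eqref{eq:max}, choose in each row an index $k(j)$ with $x_{j,k(j)}=M_j$, and put $g_j=s_{j,k(j)}/f_{k(j)}\in V_1\otimes K_2$. The matrix of $(g_j)$ with respect to $(e_j)$ is triangular. Its $j$-th diagonal entry has the form $1+\sum_{k>k(j)}c_kf_k/f_{k(j)}$ with $c_k\in\bC$, so $\nu_2$ vanishes on it. Hence $v_2(\det(g))=0$ by \eqref{eq:unit}. Since $v(g_j)=mM_j+v_1(e_j)$, Lemma \ref{lem:det} gives \eqref{eq:max}.

For \eqref{eq:mean}, fix $j$ and put $h_k=s_{jk}/e_j\in K_1\otimes V_2$. We have $\nu_1(e_{j'}/e_j)>0$ for $j'>j$. So the matrix of $(h_k)$ with respect to $(f_k)$ has entries in the valuation ring of $\nu_1$, and it is unitriangular modulo the maximal ideal. Hence $v_1(\det(h))=0$ by \eqref{eq:unit}. Since $v(h_k)=mx_{jk}+v_2(f_k)$, Lemma \ref{lem:det} with the factors exchanged gives \eqref{eq:mean}.

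\medskip
\emph{Step 3: the product formula.} By \eqref{eq:max} we have $\bar x_m\le a_m$. Let $m\to\infty$. Since $A(v)\ge A(v_2)$ by Lemma \ref{lem:split} and $\delta(L_1)\ge\delta$, we obtain $\delta\,(S(v)-S(v_2))\le A(v)-A(v_2)$. By symmetry and Theorem \ref{thm:BJ},
\begin{equation} \label{eq:monotone}
A(v)-\delta S(v)\ \ge\ A(v_i)-\delta S(v_i)\ \ge\ 0\qquad(i=1,2).
\end{equation}
Thus $\delta(L)\ge\delta$. Conversely, if $E$ is a prime divisor over $X_1$, then $E\times X_2$ has the same log discrepancy as $E$, and by Lemma \ref{lem:split} it has the same $S$-invariant. So $\delta(L)\le\delta(L_1)$, and likewise $\delta(L)\le\delta(L_2)$. This proves (1).

\medskip
\emph{Step 4: the equality case.} Assume that $A(v)=\delta S(v)$. Then $A(v_i)=\delta S(v_i)$ by \eqref{eq:monotone}, and so
\[
c:=\lim\bar x_m=S(v)-S(v_1)-S(v_2)=\frac{A(v)-A(v_1)-A(v_2)}{\delta}\ge0.
\]
By Lemma \ref{lem:split}, it remains to show that $c=0$. We have $\bar x_m\le a_m$ and
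\[
\lim a_m\le\frac{A(v)-A(v_2)}{\delta}-S(v_1)=c,
\]
so $a_m\to c$. In the same way $b_m\to c$. Since $\mu_j\le M_j$,
\[
b_m-x_{jk}\le(b_m-\mu_j)+(M_j-x_{jk}).
\]
Both terms on the right are nonnegative, the first by \eqref{eq:mean}. Averaging and using \eqref{eq:max}, we get
\begin{equation} \label{eq:constant}
\frac1{pq}\sum_{j,k}\max\{b_m-x_{jk},0\}\le(b_m-\bar x_m)+(a_m-\bar x_m)\longrightarrow0.
\end{equation}
Suppose that $c>0$, and apply Lemma \ref{lem:low} with $\epsilon=c/2$ to the basis $(s_{jk})$. We have $v(e_jf_k)\ge m\sigma$ by the definition of $\sigma$. So for infinitely many $m$, at least $\theta pq$ entries satisfy $x_{jk}<c/2$. For these $m$ the left side of \eqref{eq:constant} is at least $\theta(b_m-c/2)$, which tends to $\theta c/2>0$. This contradiction proves (2).
\end{proof}

\begin{cor} \label{cor:stable}
Theorem \ref{main:product} holds for K-semistability, K-stability and uniform K-stability.
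\end{cor}

\begin{proof}
Apply Theorem \ref{thm:delta} to $L_i=-r(K_{X_i}+\Delta_i)$, with $r$ sufficiently divisible. Part (1) settles K-semistability and uniform K-stability. If the product is K-stable, then so are the factors, because $E$ and $E\times X_2$ have the same $A$ and $S$, and similarly for $X_2$. If both factors are K-stable, then $\delta(X,\Delta)\ge1$. A divisorial $v$ with $A(v)\le S(v)$ would therefore compute $\delta(X,\Delta)=1$. Part (2) would then give a divisorial $v_i$ with $A(v_i)=S(v_i)$, which is impossible.
\end{proof}

\section{K-polystable case} \label{sec:polystable}

Throughout this section, $(X,\Delta)$ is the product of two log Fano pairs $(X_i,\Delta_i)$.

\begin{thm} \label{thm:tc}
Suppose that both $(X_i,\Delta_i)$ are K-semistable, and that $(\cX,\cD)$ is a special test configuration of $(X,\Delta)$ with K-semistable central fiber. Then there is an isomorphism of test configurations
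\[
(\cX,\cD)\cong(\cX_1\times_{\bA^1}\cX_2,\ \cD_1\boxtimes\cD_2),
\]
where $(\cX_i,\cD_i)$ is a special test configuration of $(X_i,\Delta_i)$ with K-semistable central fiber.
\end{thm}

\begin{proof}
We may assume that $(\cX,\cD)$ is nontrivial. Its valuation $v$ satisfies $A(v)=S(v)$ by Lemma \ref{lem:tc}(1), and $\delta(X,\Delta)\ge1$ by Corollary \ref{cor:stable}. So $v$ computes $\delta(X,\Delta)$. For $r$ sufficiently divisible, choose bases $e_1,\dots,e_p$ and $f_1,\dots,f_q$ of the spaces $H^0(X_i,-r(K_{X_i}+\Delta_i))$ compatible with $v_1$ and $v_2$. By Theorem \ref{thm:delta}(2) and Lemma \ref{lem:split}, the basis $(e_jf_k)$ is compatible with $v$. Use it to embed $\cX$ in $\bP^{pq-1}\times\bA^1$ as in Lemma \ref{lem:tc}(2).

Let $\cX_1\subseteq\bP^{p-1}\times\bA^1$ be the closure of the image of $X_1\times\bG_m$ under
\[
(x,t)\mapsto\big([t^{-v_1(e_j)}e_j(x)]_j,\,t\big),
\]
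with its natural $\bG_m$-action, and let $\cD_1$ be the closure of $\Delta_1\times\bG_m$. Define $(\cX_2,\cD_2)$ in the same way. The Segre embedding makes $\cX_1\times_{\bA^1}\cX_2$ a closed subscheme of $\bP^{pq-1}\times\bA^1$. It is flat over $\bA^1$ and agrees with $\cX$ over $\bG_m$, so it equals $\cX$. The actions agree, as do the divisors $\cD$ and $\cD_1\boxtimes\cD_2$, since both are determined by their restrictions over $\bG_m$.

We check that $(\cX_1,\cD_1)$ is special; the other factor is symmetric. Let $W$ be the open subset of $\cX_2\setminus\Supp(\cD_2)$ on which $\cX_2\to\bA^1$ is smooth. As $\cX_0=\cX_{1,0}\times\cX_{2,0}$ is reduced, so is $\cX_{2,0}$, and hence $W$ surjects onto $\bA^1$. The open subset $\cX_1\times_{\bA^1}W$ of $\cX$ is therefore smooth and surjective over $\cX_1$, and on it $\cX_0+\cD$ is the pullback of $\cX_{1,0}+\cD_1$. Being normal, $\bQ$-Cartier or plt descends along smooth surjections, so $(\cX_1,\cX_{1,0}+\cD_1)$ is a plt pair. Next,
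\[
K_{\cX/\bA^1}+\cD=(K_{\cX_1/\bA^1}+\cD_1)\boxtimes(K_{\cX_2/\bA^1}+\cD_2),
\]
and restricting to the slices $\cX_{1,t}\times\{\text{point}\}$ shows that $-(K_{\cX_1}+\cD_1)$ is relatively ample.

Finally, $(\cX_0,\cD_0)$ is the product of the log Fano pairs $(\cX_{i,0},\cD_{i,0})$. These are K-semistable by Corollary \ref{cor:stable}.
\end{proof}

The following proposition completes the proof of Theorem \ref{main:product}.

\begin{prop}
The pair $(X,\Delta)$ is K-polystable if and only if both factors are.
\end{prop}

\begin{proof}
By Corollary \ref{cor:stable}, we may assume that all three pairs are K-semistable.

Suppose that both factors are K-polystable. By Theorem \ref{thm:tc}, a special test configuration of $(X,\Delta)$ with K-semistable central fiber is a fiber product of two test configurations of product type. It is therefore of product type itself.

Conversely, suppose that $(X,\Delta)$ is K-polystable, and let $(\cX_1,\cD_1)$ be a special test configuration of $(X_1,\Delta_1)$ with K-semistable central fiber. Then $(\cX_1\times X_2,\cD_1\boxtimes\Delta_2)$ is a special test configuration of $(X,\Delta)$, and its central fiber is K-semistable by Corollary \ref{cor:stable}. So there is an isomorphism of pairs
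\[
\Phi\colon(X_1\times\bA^1)\times X_2\longrightarrow\cX_1\times X_2
\]
over $\bA^1$. After composing with an automorphism of $(X,\Delta)$, we may assume that $\Phi$ is the identity over $t=1$. Its first component then contracts $\{(x,1)\}\times X_2$ for $x\in X_1$. Since $X_2$ is complete, the rigidity lemma \cite[\S4]{Mum70} shows that this component factors through a morphism $\phi\colon X_1\times\bA^1\to\cX_1$. The same argument applied to $\Phi^{-1}$ gives an inverse of $\phi$. It follows that $\Phi$ matches the parts of the two boundaries that do not dominate $X_1\times\bA^1\cong\cX_1$, which means that $\phi^*\cD_1=\Delta_1\times\bA^1$. Thus $(\cX_1,\cD_1)$ is of product type. So $(X_1,\Delta_1)$ is K-polystable, and by symmetry so is $(X_2,\Delta_2)$.
\end{proof}

\end{document}
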